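# Conformal invariance and duality for Lichnerowicz–Jacobi (co)homology, without Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lichnerowicz–Jacobi cohomology and homology of a Jacobi manifold are conformal invariants, and they are dual when the modular class vanishes. We prove this directly from the definitions. Invariance is the substitution $f\mapsto af$. Duality is obtained by writing out the boundary of a product of $n+2$ one-jets on an $n$-manifold, a product which is zero.

## 1. Definitions and statement

I take the main theorem of de León, López, Marrero and Padrón [1] to be the result announced in their abstract: conformal invariance (their Theorems 3.3 and 4.7) and duality (their Theorem 4.3, credited there to Vaisman). Their computations of examples are not treated here.

Let $(M,\Lambda,E)$ be a connected Jacobi manifold of dimension $n$. Its Hamiltonian vector fields and its Lie bracket on $C^\infty(M)$ are

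$$X_f=\Lambda(df,\cdot)+fE,\qquad \{f,g\}=X_f(g)-gE(f).\tag{1}$$

Let $J=T^*M\times\mathbb R$, a vector bundle of rank $n+1$. Put $\tau=(0,1)$ and $jf=df+f\tau$. The spaces of chains and cochains are

$$C_k=\Gamma(\wedge^kJ),\qquad C^k=\Gamma(\wedge^kJ^*).$$

A *word* is an expression
$$w=\langle f_1,\dots,f_k\rangle=jf_1\wedge\dots\wedge jf_k.$$
The empty word is $1$. We write $w_i$ for $w$ with entry $i$ deleted, and $w_{il}$ for $w$ with entries $i$ and $l$ deleted. Words generate $C_k$ over $C^\infty(M)$, because the jets of $1$ and of the coordinates of an embedding $M\subset\mathbb R^N$ span every fibre of $J$.

For $h\in C^\infty(M)$ and $c\in C^{k-1}$, set

$$\delta(hw)=\sum_i(-1)^iX_{f_i}(h)\,w_i+h\sum_{i<l}(-1)^{i+l}\,j\{f_i,f_l\}\wedge w_{il},\tag{2}$$

$$(\partial c)(w)=\sum_i(-1)^{i+1}X_{f_i}\big(c(w_i)\big)+c(\delta w).\tag{3}$$

These are the Chevalley–Eilenberg operators of the representation $f\mapsto X_f$, written on one-jets, so they square to zero. The homology of $(C_\bullet,\delta)$ is $H^{LJ}_\bullet(M)$, and the cohomology of $(C^\bullet,\partial)$ is $H_{LJ}^\bullet(M)$. This is how they are introduced in [1, §§3.1, 4.1]. So that nothing is borrowed from [1], the appendix checks that (2) and (3) are well defined and agree with the tensor formulas given there.

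The *modular cochain* of a volume form $\nu$ is

$$m_\nu(jg)=\operatorname{div}_\nu X_g-(n+1)E(g).\tag{4}$$

Expanding, this equals $\operatorname{div}_\nu\Lambda(dg,\cdot)-nE(g)+g\operatorname{div}_\nu E$, which is the cochain $\mathcal M^\nu_{(\Lambda,E)}$ of [1]. The manifold is *unimodular* if it has a volume form $\nu$ with $m_\nu=\partial u$ for some function $u$.

**Theorem.**

**(A)** *Let $a$ be a nowhere vanishing function and let $(\Lambda',E')=(a\Lambda,X_a)$. Then the chain complexes of the two structures are isomorphic, and so are the cochain complexes. Hence, for all $k$,*
$$H_k^{LJ}(M,\Lambda,E)\cong H_k^{LJ}(M,\Lambda',E'),\qquad H^k_{LJ}(M,\Lambda,E)\cong H^k_{LJ}(M,\Lambda',E').$$

**(B)** *Let $\nu$ be a volume form and put $V=\nu\wedge\tau$. Define the isomorphism $\star:C_k\to C^{n+1-k}$ by $y\wedge z=(\star z)(y)\,V$ for $y\in C_{n+1-k}$. Then*
$$\star\,\delta z=(-1)^{n-k}\big(\partial(\star z)+m_\nu\wedge\star z\big)\qquad(z\in C_k).\tag{5}$$
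*In particular, if $M$ is unimodular, then $H_k^{LJ}(M)\cong H_{LJ}^{n+1-k}(M)$ for all $k$.*

No compactness or finiteness is assumed, and (A) does not require orientability.

## 2. Previous proofs and what is new

I know of three routes to the theorem.

1. **The original route.** The paper [1] uses the Lie algebroid on $J$ constructed by Kerbrat and Souici-Benhammadi [2]. It also uses Vaisman's flat connection on $\wedge^{n+1}J$, together with his identification of $\delta$ as the corresponding generator of the Gerstenhaber algebra [3]. Invariance is a calculation with that bracket and that connection. Duality is deduced from Xu's theorem on such generators [4].

2. **Line bundles.** Following Kirillov [5], one regards the Jacobi bracket as defined on a line bundle $L$. The algebroid $J^1L$ is intrinsic (see, for example, [6]), and a conformal change is a change of trivialization. This is the shortest route I know to the cohomological half of (A). For homology and duality, one still identifies $\delta$ in algebroid terms and uses the duality theory of Xu, Evens–Lu–Weinstein or Huebschmann [4, 7, 8].

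3. **Poissonization.** One identifies both complexes with homogeneous parts of the Poisson complexes of $M\times\mathbb R$ (compare [3, 9]). One then applies the Poisson duality formula, which rests on the Schouten–Koszul calculus [7, 10], and keeps track of weights.

**What is new is the proof, chiefly that of (B).** We show that (5) is the equation $\delta(0)=0$ in degree $n+2$, with its terms regrouped. This single count replaces both the general duality theorem and the translation needed to apply it. Sections 3 and 4 use no algebroid, Schouten or Gerstenhaber bracket, correspondence between connections and generators, or auxiliary manifold. They do not even use the Jacobi identity.

The substitution in (A) is classical [5, 9]. The simplification there is to apply it directly to (2) and (3), which handles homology and cohomology together. Formula (5) is an instance of known twisted duality [7, 8], and I do not claim it as a new statement. Step 1 below uses Cartan's homotopy formula. Step 2 is related to Koszul's observation that the Chevalley–Eilenberg boundary generates the Schouten bracket [10].

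The attributions and the comparison are from memory, as I could not search the literature.

## 3. Proof of (A)

Primes denote the objects attached to $(\Lambda',E')$. By the product rule,

$$X_{af}=a\Lambda(df,\cdot)+fX_a=X'_f,$$

$$\{af,ag\}=a\big(a\Lambda(df,dg)+fX_a(g)-gX_a(f)\big)=a\{f,g\}'.$$

The bundle map $T(\alpha+h\tau)=a\alpha+h\,ja$ satisfies $T(jf)=j(af)$. It is invertible, with inverse the map built from $1/a$. Extend it to $\wedge^\bullet J$, so that

$$T\big(h\langle f_1,\dots,f_k\rangle\big)=h\langle af_1,\dots,af_k\rangle .$$

Now substitute $af_i$ for $f_i$ in (2) and (3). The two identities above give, term by term,

$$\delta T=T\delta',\qquad (\partial c)\circ T=\partial'(c\circ T).$$

Thus $T$ and its transpose are isomorphisms of complexes. ∎

## 4. Proof of (B)

The map $\star$ is bijective because $V$ trivializes $\wedge^{n+1}J$ and the wedge pairing is perfect.

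### Step 1. The action of a function on $V$

For $g\in C^\infty(M)$, put
$$L_gz=-\delta(jg\wedge z)-jg\wedge\delta z.$$
Insert (2). The terms in which the entry $g$ is not deleted cancel, leaving

$$L_g\big(h\langle f_1,\dots,f_k\rangle\big)=X_g(h)\langle f_1,\dots,f_k\rangle+h\sum_l\langle f_1,\dots,\{g,f_l\},\dots,f_k\rangle.\tag{6}$$

So $L_g$ is a derivation of the exterior algebra $C_\bullet$, with $L_gh=X_g(h)$ and $L_g(jf)=j\{g,f\}$.

Put $b=E(g)$. Since $\tau=j1$ and $df=jf-f\tau$, formula (1) gives

$$L_g\tau=-jb=-db-b\tau,$$

$$L_g(df)=j(X_gf-bf)-(X_gf)\tau+f\,jb=d(X_gf)-b\,df.$$

Hence $L_g\nu=\mathcal L_{X_g}\nu-nb\,\nu$, where $\mathcal L$ is the Lie derivative. Since $\nu\wedge db=0$, we conclude from (4) that

$$L_g(hV)=\big(X_g(h)+m_\nu(jg)\,h\big)V.\tag{7}$$

### Step 2. The boundary of zero

Let $0\le k\le n+1$ and $p=n+2-k$. It suffices to prove (5) for a chain $z$, with both sides evaluated on a word $w$, where

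$$w=\langle f_1,\dots,f_p\rangle,\qquad z=h\langle f_{p+1},\dots,f_{n+2}\rangle .$$

Since $J$ has rank $n+1$, we have $w\wedge z=0$. The terms of (2) for $\delta(w\wedge z)$ therefore add up to zero. Label each term by its set of summation indices, $\{i\}$ or $\{i,l\}$. Three facts can be read off from (2).

- **The terms whose label contains a given $i\le p$ add up to $(-1)^iL_{f_i}(w_i\wedge z)$.** To see this, expand the latter by (6) and move $\{f_i,f_l\}$ to the front. For $l>i$ the move costs $(-1)^{l-2}$. For $l<i$ it costs $(-1)^{l-1}$, and reversing the bracket costs another $-1$. In both cases the total sign is $(-1)^{i+l}$, as in (2).

- **The terms whose label is a pair inside $\{1,\dots,p\}$ add up to $\delta w\wedge z$.** Here $w$ has coefficient $1$, so $\delta w$ consists only of its bracket terms.

- **The terms whose label misses $\{1,\dots,p\}$ add up to $(-1)^pw\wedge\delta z$.** For a single index, the sign comes from shifting the index by $p$. For a pair, it comes from moving the bracket past $w$.

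Summing the first fact over $i\le p$ counts the terms of the second kind twice, omits those of the third kind, and counts all others once. Therefore

$$0=\sum_{i=1}^p(-1)^iL_{f_i}(w_i\wedge z)-\delta w\wedge z+(-1)^pw\wedge\delta z .$$

Put $c=\star z$, so that $w_i\wedge z=c(w_i)V$ and $\delta w\wedge z=c(\delta w)V$. Apply (7) and take the coefficient of $V$:

$$(-1)^p(\star\delta z)(w)=\sum_{i=1}^p(-1)^{i+1}\Big(X_{f_i}\big(c(w_i)\big)+m_\nu(jf_i)\,c(w_i)\Big)+c(\delta w).$$

By (3), the right side is $(\partial c+m_\nu\wedge c)(w)$. This proves (5).

### Step 3. The unimodular case

Suppose $m_\nu=\partial u$, that is, $m_\nu(jg)=X_g(u)$ for all $g$. Since $\operatorname{div}_{e^{-u}\nu}X=\operatorname{div}_\nu X-X(u)$, the volume form $e^{-u}\nu$ has zero modular cochain. For this volume form, (5) reads $\star\delta=\pm\partial\star$. So $\star$ maps cycles onto cocycles and boundaries onto coboundaries. ∎

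**Remark.** The basic properties of the modular class follow too. The equation $m_\nu(jg)V=L_gV=-jg\wedge\delta V$ shows that (4) depends only on $jg$. Applying (5) twice to $\delta^2V=0$ gives $\partial m_\nu=0$. The divergence formula in Step 3 shows that $[m_\nu]$ does not depend on $\nu$.

## Appendix. Checking the definitions

This appendix concerns only the setup of the two complexes. Its formulas are stated in [1] with the computations omitted.

### The operator $\delta$

We adapt the Koszul–Brylinski formula [10, 11]. Extend $d$ to an odd derivation of $C_\bullet$ by $d\tau=0$, and put $d_s=d+s\,\tau\wedge$. Since $d(jf)=-\tau\wedge jf$, a word $w$ of length $k$ satisfies

$$d_k(hw)=dh\wedge w,\qquad d_{k+1}(hw)=jh\wedge w.$$

Let $\Pi$ be the skew form on $J$ that extends $\Lambda$ by $\Pi(\tau,\alpha)=\alpha(E)$. Then $\Pi(jf,jg)=\{f,g\}$ and $\Pi(jf,dh)=X_f(h)$. Let $\iota$ be contraction with $\Pi$:

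$$\iota(v_1\wedge\dots\wedge v_k)=\sum_{i<l}(-1)^{i+l+1}\Pi(v_i,v_l)\,v_1\wedge\cdots\widehat{v_i}\cdots\widehat{v_l}\cdots\wedge v_k.$$

We obtain

$$\iota\, d_k(hw)=dh\wedge\iota w+\sum_i(-1)^iX_{f_i}(h)\,w_i,$$

$$d_{k-1}\iota(hw)=dh\wedge\iota w-h\sum_{i<l}(-1)^{i+l}j\{f_i,f_l\}\wedge w_{il}.$$

So (2) is the well-defined operator $\iota\,d_k-d_{k-1}\iota$ on $C_k$.

Write $(\alpha,\beta)$ for $\alpha+\beta\wedge\tau\in C_k$. Then

$$d_s(\alpha,\beta)=\big(d\alpha,\ d\beta+(-1)^ks\alpha\big),\qquad \iota(\alpha,\beta)=\big(i_\Lambda\alpha-(-1)^ki_E\beta,\ i_\Lambda\beta\big).$$

Substituting gives the formula of [1]:

$$\begin{aligned}\delta(\alpha,\beta)=\big(&i_\Lambda d\alpha-di_\Lambda\alpha+k\,i_E\alpha+(-1)^k\mathcal L_E\beta,\\ &i_\Lambda d\beta-di_\Lambda\beta+(k-1)i_E\beta+(-1)^ki_\Lambda\alpha\big).\end{aligned}$$

### The operator $\partial$

The right side of (3) is alternating and $\mathbb R$-multilinear in the $f_i$. To see that it defines a cochain, it suffices to show that it vanishes at a point $x$ where $jf_1(x)=0$.

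Let $H$ be the Hessian of $f_1$ at $x$, and put $\theta_i=H(X_{f_i},\cdot)$. For $i>1$, at $x$ we have

$$X_{f_i}\big(c(w_i)\big)=c(\theta_i\wedge w_{1i}),\qquad j\{f_1,f_i\}=-\theta_i .$$

So the terms labelled $\{i\}$ and $\{1,i\}$ cancel. Every other term is linear in $jf_1(x)$ and vanishes.

In [1], a cochain $c\in C^k$ is written $(P,Q)$, where $P$ and $Q$ are the restrictions of $c$ and $c(\tau\wedge\cdot)$ to ordinary forms. The differential is given there as

$$\big(-[\Lambda,P]+kE\wedge P+\Lambda\wedge Q,\ \ [\Lambda,Q]-(k-1)E\wedge Q+\mathcal L_EP\big).\tag{8}$$

In that sign convention, the Schouten bracket $-[\Lambda,P]$ is the expression (3) with $c=P$, $E=0$, and $d$ in place of $j$.

To find the first component of $\partial c$ at $x$, take $f_1,\dots,f_{k+1}$ vanishing at $x$. At that point $X_{f_i}=\Lambda(df_i,\cdot)$ and

$$j\{f_i,f_l\}=d\big(\Lambda(df_i,df_l)\big)+\big(E(f_l)\,df_i-E(f_i)\,df_l\big)+\Lambda(df_i,df_l)\,\tau .$$

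The first summand, together with the $P$-part of the sum in (3), contributes $-[\Lambda,P]$. The second contributes $kE\wedge P$, since each index lies in $k$ pairs. The third contributes $-\Lambda\wedge Q$. The $Q$-part of the sum in (3) contributes $2\Lambda\wedge Q$, since each pair occurs in both orders. The total is the first component of (8).

For the second component, evaluate at $x$ on $\langle1,f_1,\dots,f_k\rangle$. Since $X_1=E$ and $\{1,f\}=E(f)$, the terms whose label contains the first position give $\mathcal L_EP$. The others give minus the first component of $\partial(Q,0)$, which is $[\Lambda,Q]-(k-1)E\wedge Q$. Thus (3) agrees with (8).

## References

These are cited for credit and comparison. The proofs above do not rely on their theorems.

1. M. de León, B. López, J. C. Marrero, E. Padrón, *Lichnerowicz–Jacobi cohomology and homology of Jacobi manifolds: modular class and duality*, arXiv, October 1999.
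2. Y. Kerbrat, Z. Souici-Benhammadi, *Variétés de Jacobi et groupoïdes de contact*, C. R. Acad. Sci. Paris 317 (1993).
3. I. Vaisman, *The BV-algebra of a Jacobi manifold*, Ann. Polon. Math. 73 (2000).
4. P. Xu, *Gerstenhaber algebras and BV-algebras in Poisson geometry*, Comm. Math. Phys. 200 (1999).
5. A. A. Kirillov, *Local Lie algebras*, Russian Math. Surveys 31 (1976).
6. M. Crainic, M. A. Salazar, *Jacobi structures and Spencer operators*, J. Math. Pures Appl. 103 (2015).
7. S. Evens, J.-H. Lu, A. Weinstein, *Transverse measures, the modular class and a cohomology pairing for Lie algebroids*, Quart. J. Math. 50 (1999).
8. J. Huebschmann, *Duality for Lie–Rinehart algebras and the modular class*, J. Reine Angew. Math. 510 (1999).
9. P. Dazord, A. Lichnerowicz, C.-M. Marle, *Structure locale des variétés de Jacobi*, J. Math. Pures Appl. 70 (1991).
10. J.-L. Koszul, *Crochet de Schouten–Nijenhuis et cohomologie*, Astérisque, hors série (1985).
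11. J.-L. Brylinski, *A differential complex for Poisson manifolds*, J. Differential Geom. 28 (1988).
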